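\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\parskip=\medskipamount
\newcommand{\Xb}{\overline{X}}

\begin{document}
\title{A short proof of Hamenst\"adt's theorem on bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a non-elementary weakly acylindrical group of isometries
of a hyperbolic geodesic metric space. Hamenst\"adt proved that the kernel
of $H_b^2(\Gamma,E)\to H^2(\Gamma,E)$ is infinite dimensional for
$E=\mathbb{R}$ and $E=\ell^p(\Gamma)$, $1<p<\infty$. We give an elementary
proof which treats all these coefficients, and $\ell^1(\Gamma)$, at once.
The cocycles are given by an explicit formula in two Lipschitz functions.
They are bounded by a geometric series, and an average over random signs
shows that they are nontrivial.
\end{abstract}

\maketitle

\section{Introduction}

Let a group $\Gamma$ act by linear isometries on a Banach space $E$. The
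equivariant maps $\Gamma^{i+1}\to E$ form a complex with cohomology
$H^*(\Gamma,E)$, whose differential in degree one is
\[
dc(x,y,z)=c(y,z)-c(x,z)+c(x,y).
\]
The subcomplex of bounded maps defines the \emph{bounded cohomology}
$H_b^*(\Gamma,E)$. Thus an equivariant map $c:\Gamma^2\to E$ with bounded
coboundary determines a class $[dc]$ in the kernel of
$H_b^2(\Gamma,E)\to H^2(\Gamma,E)$. This class is zero exactly when
$dc=db$ for a bounded equivariant map $b$. Throughout, $E$ is either the
trivial module $\mathbb{R}$ or $\ell^p(\Gamma)$, $1\leq p<\infty$, with the
action $(gv)(h)=v(hg)$.

Brooks \cite{Br} obtained infinitely many independent real classes for
free groups by counting subwords. Fujiwara \cite{F} and Bestvina and
Fujiwara \cite{BF} carried this over to groups acting on hyperbolic
spaces. For $\ell^2$-coefficients, which underlie the rigidity theory of
Monod and Shalom \cite{MS}, non-vanishing for non-elementary hyperbolic
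groups is due to Mineyev, Monod and Shalom \cite{MMS}. Hamenst\"adt
\cite{H1} then treated both kinds of coefficients under the following
hypotheses.

A group $\Gamma$ of isometries of a hyperbolic geodesic metric space
$(X,d_X)$ is \emph{non-elementary} if an orbit accumulates at three or more
points of the Gromov boundary $\partial X$. It is \emph{weakly
acylindrical} if to each $x_0\in X$ and $m>0$ one can assign positive
numbers $R(x_0,m)$ and $N(x_0,m)$ such that
\[
\#\{g\in\Gamma\mid d_X(x,gx)\leq m,\ d_X(y,gy)\leq m\}\leq N(x_0,m)
\]
for every geodesic segment $[x,y]$ of length at least $R(x_0,m)$ which
meets the $m$-neighborhood of $x_0$. The space $X$ need not be proper. This
note gives a short proof of the main theorem of \cite{H1}, including the
case $p=1$, which is known from \cite{HO}.

\bigskip

{\bf Theorem A:} {\it If a countable group $\Gamma$ of isometries of a
hyperbolic geodesic metric space is non-elementary and weakly acylindrical,
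then the kernel of $H_b^2(\Gamma,E)\to H^2(\Gamma,E)$ is infinite
dimensional for $E=\mathbb{R}$ and for $E=\ell^p(\Gamma)$,
$1\leq p<\infty$.}

\bigskip

The proof in \cite{H1} integrates H\"older functions along a foliation of
the space of triples in $\partial X$. To detect real classes it uses an
argument from \cite{BF} which produces hyperbolic elements whose fixed
points are not exchanged by any element of $\Gamma$. To detect
$\ell^p$-classes it uses amenable, doubly ergodic boundaries \cite{BM,Ka}.

The simplest later route that we know is due to Hull and Osin \cite{HO}.
One finds a virtually free hyperbolically embedded subgroup using the theory
of Dahmani, Guirardel and Osin \cite{DGO}, solves the problem for that
subgroup (see \cite{R} for free groups), and proves an extension theorem for
quasi-cocycles. Bestvina, Bromberg and Fujiwara \cite{BBF} follow this route
to reach uniformly convex coefficients. There are further versions of the
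extension theorem, based on systems of projections, by Frigerio, Pozzetti
and Sisto \cite{FPS} and by Kimura \cite{Ki}.

Our proof needs none of these tools. We fix $o\in X$, take two bump
functions $a,b$ on $X\cup\partial X$ which are Lipschitz for a visual
metric, and put
\[
c(f,g)(h)=a(hfo)\,b(hgo)-b(hfo)\,a(hgo)\qquad(f,g,h\in\Gamma).
\]
This is a map $\Gamma^2\to\ell^1(\Gamma)$, and one sequence of such maps
works for every $E$. For a free group acting on its Cayley tree and
indicator functions of two disjoint half-trees, the sum over $h$ is a
counting function of Brooks. We quote only textbook facts on hyperbolic
spaces: the basic inequalities for Gromov products, the existence of a
visual metric, and Gromov's classification of isometries and of groups of
isometries. Each is stated where it is first used.

In Section 2 we show that $dc$ is bounded. The mechanism, exponential
contraction set against a linear count of group elements, is taken from
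\cite{H1}; compare also \cite{MMS}. Applying it to functions of two points
of $X\cup\partial X$ removes the foliation, its measures and the truncation
of divergent integrals.

Section 3 contains a criterion for $[dc]\neq0$ in terms of four boundary
points. The expression which appears there is the anti-symmetric cross ratio
of \cite{H2}, and the proof is a finite substitute for double ergodicity.
Random words were used in a different way to detect bounded classes by
Hartnick and Sisto \cite{HS}.

In Section 4 we verify the criterion and obtain Theorem A. Lemmas 4.1 and
4.2 are essentially known from \cite{BF,H1}, and we reprove them. We take
the four boundary points in four different $\Gamma$-orbits. No two of them
can then be exchanged, and this replaces the argument from \cite{BF}
mentioned above.

\section{Lipschitz functions and bounded cocycles}

In this section we construct the cocycles. From now on $\Gamma$ and $X$ are
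as in Theorem A. Fix $o\in X$ and write $|x|=d_X(o,x)$,
\[
(x|y)_w=\tfrac12\bigl(d_X(w,x)+d_X(w,y)-d_X(x,y)\bigr),\qquad
(x|y)=(x|y)_o.
\]
Moving $w$ changes $(x|y)_w$ by at most the distance moved. By hyperbolicity
\cite[III.H.1]{BH} there is $\delta>0$ such that for all $x,y,z,w\in X$
\begin{equation}\label{hyp}
(x|y)_w\geq\min\{(x|z)_w,(y|z)_w\}-\delta,\qquad
d_X(w,[x,y])\leq(x|y)_w+\delta,
\end{equation}
and such that any three points have a \emph{center}, that is, a point at
which their three Gromov products are at most $\delta$.

Choose $\epsilon>0$ with $e^{\epsilon\delta}\leq2$. Frink's chain
construction \cite[Theorem 1.2]{S} gives a \emph{visual metric} $\rho$ on the
set $X$ with
\begin{equation}\label{vis}
\rho(x,y)\leq e^{-\epsilon(x|y)}\leq4\rho(x,y)\qquad(x\neq y).
\end{equation}
By the definition of $\partial X$, the completion of $(X,\rho)$ is
$\Xb=X\cup\partial X$. It has diameter at most one, and the points of $X$
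are isolated in it. From now on balls, neighborhoods, limits and Lipschitz
constants refer to $\rho$, and $\Xb\times\Xb$ carries the maximum metric. By
(\ref{vis}), each $h\in\Gamma$ acts on $\Xb$ with Lipschitz constant at most
$4e^{\epsilon|ho|}$.

\bigskip

{\bf Lemma 2.1:} {\it For all $x,y,w\in X$ and $h\in\Gamma$,
\[
\min\{\rho(hx,hw),\rho(hy,hw)\}\leq e^{\epsilon((x|y)_w+\delta-|hw|)}.
\]}

{\it Proof:} Let $q=h^{-1}o$. By (\ref{hyp}) one of the two points, say $x$,
satisfies $(x|q)_w\leq(x|y)_w+\delta$. Now use
$(hx|hw)=(x|w)_q=|hw|-(x|q)_w$ and (\ref{vis}). \qed

\bigskip

Taking $w=o$ and passing to limits, we obtain
\begin{equation}\label{contr}
\min\{\rho(hx,ho),\rho(hy,ho)\}\leq\frac{2e^{-\epsilon|ho|}}{\rho(x,y)}
\qquad(x\neq y\in\Xb).
\end{equation}
Weak acylindricity enters the proof only through the next lemma.

\bigskip

{\bf Lemma 2.2:} {\it Any two distinct points $\alpha,\beta\in\partial X$
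have open neighborhoods $U,V\subset\Xb$ with the following properties. The
set
\[
H(x,y)=\{h\in\Gamma\mid hx\in U,\ hy\in V\}
\]
is finite for $x,y\in X$, and there is $C>0$ such that
\[
\#\{h\in H(x,y)\mid|hw|\leq n\}\leq Cn
\qquad(x,y\in\Xb,\ w\in X,\ n\geq1).
\]}

{\it Proof:} Let $U,V$ be open balls about $\alpha,\beta$ at positive
distance from each other. By (\ref{vis}) there is $m$ with
$(u|v)\leq m-\delta-1$ for all $u\in U\cap X$, $v\in V\cap X$. Put
$M=6m+4\delta$, $R=R(o,M)$ and $N=N(o,M)$. Shrink $U$ so that
$(u|u')\geq R$ for all $u,u'\in U\cap X$; in particular $|u|\geq R$.

We claim that for $x,q\in X$, at most $N$ elements $h$ satisfy $hx\in U$ and
$|hq|\leq m$. Fix one such element $h_0$, put $u=h_0x$, and let $z\in[o,u]$
be the point with $|z|=R$. For any such $h$, the element $g=hh_0^{-1}$
satisfies $|go|\leq2m$ and $gu\in U$. Hence
\[
(z|u)=R,\qquad(u|gu)\geq R,\qquad(gu|gz)\geq(gu|gz)_{go}-2m=R-2m,
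\]
and (\ref{hyp}) gives $(z|gz)\geq R-2m-2\delta$. As $|gz|\leq R+2m$, we get
\[
d_X(z,gz)=|z|+|gz|-2(z|gz)\leq M.
\]
So $g$ moves both endpoints of $[o,z]$ by at most $M$, and the claim follows
from weak acylindricity.

Now let $x,y\in X$, and mark the points of $[x,y]$ at integer distance from
$x$. If $h\in H(x,y)$ then $d_X(o,h[x,y])\leq m-1$ by (\ref{hyp}), so
$|hq|\leq m$ for some marked point $q$. By the claim, $H(x,y)$ is finite. If
also $|hw|\leq n$ then $d_X(q,w)\leq n+m$, which leaves at most $2(n+m)+1$
choices for $q$. This gives the bound with $C=N(2m+3)$. The bound extends to
$x,y\in\Xb$, because each finite subset of $H(x,y)$ lies in $H(x',y')$ for
all $x',y'\in X$ close enough to $x,y$. \qed

\bigskip

Let $U,V$ be as in Lemma 2.2, and let $a,b:\Xb\to\mathbb{R}$ be Lipschitz
functions which vanish outside $U$ and $V$ respectively. Put
\[
(a\wedge b)(x,y)=a(x)b(y)-b(x)a(y).
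\]
Let $\mathcal{L}$ be the linear span of all these functions, as
$\alpha,\beta,U,V,a,b$ vary. For $F\in\mathcal{L}$ define $dF$ by the formula
in the introduction.

\bigskip

{\bf Proposition 2.3:} {\it For $F\in\mathcal{L}$ and $D>0$ there are real
numbers $\kappa_0,\kappa_1,\dots$ tending to zero such that
\[
\sum_{h\in\Gamma,\ |hw|\geq n}|dF(hx,hy,hz)|\leq\kappa_n
\]
whenever $x,y,z,w\in X$ and $(x|y)_w,(y|z)_w,(x|z)_w\leq D$.}

{\it Proof:} We may assume that $F=a\wedge b$. Then $F$ is anti-symmetric
and $L$-Lipschitz for some $L$. So $dF$ is alternating, and for any three
points
\[
|dF(x,y,z)|\leq|F(y,z)-F(x,z)|+|F(x,y)-F(y,y)|\leq2L\rho(x,y).
\]
By Lemma 2.1, two of the points $hx,hy,hz$ lie within
$e^{\epsilon(D+\delta-|hw|)}$ of $hw$. Hence the term indexed by $h$ is at
most $4Le^{\epsilon(D+\delta-|hw|)}$. It vanishes unless $h$ lies in one of
the six sets $H(x,y),H(y,x),\dots$ of Lemma 2.2. Thus there are at most
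$6C(k+1)$ nonzero terms with $k\leq|hw|<k+1$, and we can take
$\kappa_n=24CLe^{\epsilon(D+\delta)}\sum_{k\geq n}(k+1)e^{-\epsilon k}$.
\qed

\bigskip

For $F\in\mathcal{L}$ and $f,g,h\in\Gamma$ put
\[
\Psi(F)(f,g)(h)=F(hfo,hgo).
\]
By Lemma 2.2 this is a finitely supported function of $h$, so $\Psi(F)$ is
an equivariant map $\Gamma^2\to\ell^1(\Gamma)$. Its coboundary is bounded:
apply Proposition 2.3 with $n=0$, $D=\delta$ and $w$ a center of the three
points. Let $\pi:\ell^1(\Gamma)\to E$ be summation if $E=\mathbb{R}$ and
inclusion if $E=\ell^p(\Gamma)$. Since $\pi$ is bounded and equivariant, we
obtain a linear map
\[
\Theta:\mathcal{L}\to\ker\bigl(H_b^2(\Gamma,E)\to H^2(\Gamma,E)\bigr),
\qquad\Theta(F)=[d(\pi\circ\Psi(F))].
\]

\section{A dynamical criterion for nontrivial classes}

In this section we show that a class can be detected near the attracting
points of four elements of $\Gamma$.

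An isometry $g$ is \emph{hyperbolic} if $\lim|g^no|/n>0$. In this case
$g^no$ and $g^{-n}o$ converge to distinct fixed points
$g^+,g^-\in\partial X$ (see \cite{G} or \cite[Section 3.1]{CCMT}).
Inequality (\ref{contr}) with $h=g^n$ and $y=g^-$ shows that $g$ has
\emph{north-south dynamics}: $g^n\to g^+$ uniformly outside each
neighborhood of $g^-$ in $\Xb$. Two hyperbolic elements $s,t$ are
\emph{independent} if $\{s^+,s^-\}\cap\{t^+,t^-\}=\emptyset$.

Let $\lambda:E\to\mathbb{R}$ be the identity if $E=\mathbb{R}$ and
evaluation at $1\in\Gamma$ if $E=\ell^p(\Gamma)$. The letters $\sigma,\tau$
always range over $\{1,-1\}$.

\bigskip

{\bf Proposition 3.1:} {\it Let $s_1,s_{-1},t_1,t_{-1}\in\Gamma$ be pairwise
independent hyperbolic elements, and let $c:\Gamma^2\to E$ be equivariant
with $dc$ bounded. Suppose that there are neighborhoods $A_\sigma$ of
$s_\sigma^+$ and $B_\tau$ of $t_\tau^+$ such that
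\begin{equation}\label{cross}
\sum_{\sigma,\tau}\sigma\tau\,\lambda\bigl(c(f_\sigma,g_\tau)\bigr)
\geq\frac12
\end{equation}
for all $f_{\pm1},g_{\pm1}\in\Gamma$ with $f_\sigma o\in A_\sigma$ and
$g_\tau o\in B_\tau$. Then $[dc]\neq0$ in $H_b^2(\Gamma,E)$.}

{\it Proof:} Every function $c$ of two variables satisfies
\begin{equation}\label{square}
\sum_{\sigma,\tau}\sigma\tau\,c(x_\sigma,y_\tau)
=dc(x_1,x_{-1},y_{-1})-dc(x_1,x_{-1},y_1).
\end{equation}
So (\ref{cross}) depends only on $dc$. If $[dc]=0$, we may therefore assume
that $c$ itself is bounded in norm, say by $K$.

Choose pairwise disjoint neighborhoods $W(\xi)$ of the eight points
$\xi=s_\sigma^\pm,t_\tau^\pm$, none containing $o$, with
$W(s_\sigma^+)\subset A_\sigma$ and $W(t_\tau^+)\subset B_\tau$. Replace the
four elements by high powers, so that each of the eight letters
$g=s_\sigma^{\pm1},t_\tau^{\pm1}$ maps $\Xb-W(g^-)$ into $W(g^+)$. By
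induction on length, a reduced word with first letter $g$ maps $o$ into
$W(g^+)$. In particular, distinct reduced words are distinct elements of
$\Gamma$.

Let $\sigma_1,\tau_1,\dots,\sigma_n,\tau_n$ be independent uniform random
signs and put
\[
\gamma=s_{\sigma_1}^{-1}t_{\tau_1}\,s_{\sigma_2}^{-1}t_{\tau_2}\cdots
s_{\sigma_n}^{-1}t_{\tau_n}.
\]
Cut this word between $s_{\sigma_i}^{-1}$ and $t_{\tau_i}$ to write
$\gamma=u_i^{-1}v_i$. The word $u_i$ begins with $s_{\sigma_i}$ and does not
depend on $\tau_i$. The word $v_i$ begins with $t_{\tau_i}$ and does not
depend on $\sigma_i$. Thus (\ref{cross}) applies to the four values of
$(\sigma_i,\tau_i)$ when all other signs are fixed, and it gives
$\mathbb{E}[\sigma_i\tau_i\lambda(c(u_i,v_i))]\geq1/8$. Since
$c(u_i,v_i)=u_ic(1,\gamma)$, we conclude that
\begin{equation}\label{mean}
\frac n8\leq\mathbb{E}\sum_{i=1}^n\sigma_i\tau_i\,
\lambda\bigl(u_ic(1,\gamma)\bigr).
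\end{equation}

If $E=\mathbb{R}$, the right-hand side is at most
$K\,\mathbb{E}|\sum_i\sigma_i\tau_i|\leq K\sqrt n$ by the Cauchy--Schwarz
inequality. If $E=\ell^p(\Gamma)$, the summands are, up to sign, the values
of the function $c(1,\gamma)$ at the $n$ distinct points $u_i$. By
H\"older's inequality the right-hand side is then at most $Kn^{1-1/p}$. In
both cases (\ref{mean}) fails for large $n$. \qed

\section{Orbits of pairs of fixed points}

In this section we choose the elements and the bump functions to which
Proposition 3.1 will be applied. By a \emph{pair} we mean an ordered pair of
distinct points of $\partial X$. An \emph{axis} is a pair $(g^+,g^-)$ with
$g\in\Gamma$ hyperbolic. The set of axes is invariant under $\Gamma$ and
under reversal.

\bigskip

{\bf Lemma 4.1:} {\it The $\Gamma$-orbit of an axis has no accumulation
point in the space of pairs. Two hyperbolic elements $s,t\in\Gamma$ which
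are not independent satisfy $\{s^+,s^-\}=\{t^+,t^-\}$.}

{\it Proof:} Let $U,V,C$ be given by Lemma 2.2 for an arbitrary pair, and
suppose that $U\times V$ contains $k$ distinct translates $h_i(g^+,g^-)$ of
an axis. The cosets $h_i\langle g\rangle$ are disjoint subsets of
$H(g^+,g^-)$, and the $i$-th one contains at least $(n-|h_io|)/|go|$ elements
$h$ with $|ho|\leq n$. Letting $n\to\infty$ in Lemma 2.2 gives
$k\leq C|go|$. This proves the first assertion.

For the second, we may assume after taking inverses that $s^+=t^+$. The
pairs $s^{-n}(t^+,t^-)=(s^+,s^{-n}t^-)$ converge to $(s^+,s^-)$. By the first
assertion $s^{-n}t^-=s^-$ for large $n$, so $t^-=s^-$. \qed

\bigskip

In particular, if $s,t$ are independent then $(s^+,t^+)$ is not an axis.

\bigskip

{\bf Lemma 4.2:} {\it There are hyperbolic elements $g_1,g_2,\ldots\in\Gamma$
such that the sets $\Gamma g_i^+\cup\Gamma g_i^-$ are pairwise disjoint.}

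{\it Proof:} By Gromov's classification (\cite{G}, see
\cite[Proposition 3.1]{CCMT}), every non-elementary group contains
hyperbolic elements $s,t$ with $\{s^+,s^-\}\neq\{t^+,t^-\}$. By Lemma 4.1
they are independent. We show that $(s^+,t^+)$ is a limit of axes.

Let $U,V$ be arbitrarily small closed balls about $s^+,t^+$ at positive
distance from each other. The Gromov products between $U\cap X$ and $V\cap X$
are bounded by some $D$. Shrink the balls so that $|x|\geq2D+1$ on
$(U\cup V)\cap X$. For large $n$, north-south dynamics shows that
$g=s^nt^{-n}$ maps $\Xb-V$ into $U$, and hence $g^{-1}$ maps $\Xb-U$ into
$V$. So for $k\geq1$ we have $g^ko\in U$, $g^{-k}o\in V$ and
\[
|g^{k+1}o|=|g^ko|+|go|-2(g^ko|g^{-1}o)\geq|g^ko|+1.
\]
Thus $g$ is hyperbolic and $(g^+,g^-)\in U\times V$.

Consequently the set of axes is not closed in the space of pairs. Each orbit
of an axis is closed by Lemma 4.1, so there are infinitely many such orbits.
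Choose the $g_i$ so that their axes lie in different orbits, even after
reversal. The second part of Lemma 4.1, applied to $g_i$ and the conjugates
of $g_j$, gives the result. \qed

\bigskip

{\bf Lemma 4.3:} {\it If $s,t\in\Gamma$ are independent hyperbolic elements,
then every pair at which the orbit $\Gamma(s^+,t^+)$ accumulates is an axis.}

{\it Proof:} Suppose that $h_n(s^+,t^+)\to(\alpha,\beta)$, where
$\alpha\neq\beta$ and the $h_n$ are distinct. Then $|h_no|\to\infty$ by Lemma
2.2. By (\ref{contr}), after passing to a subsequence, three of the four
points $\xi=s^\pm,t^\pm$ satisfy $\rho(h_n\xi,h_no)\to0$. Since
$\alpha\neq\beta$, the remaining point is $s^+$ or $t^+$. In the first case
$h_n(s^+,s^-)\to(\alpha,\beta)$, and in the second case
$h_n(t^-,t^+)\to(\alpha,\beta)$. By Lemma 4.1, $(\alpha,\beta)$ is an axis.
\qed

\bigskip

The following statement contains Theorem A.

\bigskip

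{\bf Theorem 4.4:} {\it There are $F_1,F_2,\ldots\in\mathcal{L}$ such that
for each of our modules $E$, the classes $\Theta(F_j)$ are linearly
independent.}

{\it Proof:} {\sl Step 1: The functions.} Divide the elements from Lemma 4.2
into quadruples $s_{j,1},s_{j,-1},t_{j,1},t_{j,-1}$, $j\geq1$. Let $Q_j$ be
the set of the four pairs $(s_{j,\sigma}^+,t_{j,\tau}^+)$, and put
$P_j=(s_{j,1}^+,t_{j,1}^+)$. The attracting points lie in different
$\Gamma$-orbits. Hence all the pairs in $\bigcup_jQ_j$ and all their reverses
lie in pairwise different $\Gamma$-orbits.

Let $O_j$ be the union of the orbits of the pairs in $Q_1\cup\dots\cup Q_j$
and of their reverses. As $P_j$ is not an axis, Lemma 4.3 gives $r_j>0$ such
that $O_j-\{P_j\}$ has distance at least $3r_j$ from $P_j$. Let $a_j,b_j$ be
Lipschitz functions which equal $1$ on the $r_j$-balls about $s_{j,1}^+$ and
$t_{j,1}^+$ respectively, and which vanish outside the corresponding
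$2r_j$-balls. We take $r_j$ small enough that $F_j=a_j\wedge b_j$ belongs to
$\mathcal{L}$. The function $a_j(x)b_j(y)$ equals $1$ on the open $r_j$-ball
about $P_j$ and vanishes on the open $r_j$-ball about every other point of
$O_j$.

{\sl Step 2: Independence.} After scaling, a nontrivial linear combination
has the form $F=F_j+\mu_{j+1}F_{j+1}+\dots+\mu_lF_l$. Put
$r=\min\{r_j,\dots,r_l\}$. For $P\in Q_j$ and $h\in\Gamma$, the pair $hP$ and
its reverse lie in each of $O_j,\dots,O_l$. So by Step 1, on the open
$r$-ball about $hP$ we have
\begin{equation}\label{const}
F\equiv1\ \text{ if }hP=P=P_j,\qquad F\equiv0\ \text{ otherwise}.
\end{equation}

Choose balls $A_\sigma,B_\tau$ about the four points
$s_{j,\sigma}^+,t_{j,\tau}^+$ at positive distance from one another. By
(\ref{vis}), the Gromov products at $o$ between points of $X$ in different
balls are bounded. For $x_\sigma\in A_\sigma\cap X$ and
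$y_\tau\in B_\tau\cap X$ put
\[
\Delta(h)=\sum_{\sigma,\tau}\sigma\tau\,F(hx_\sigma,hy_\tau)
\qquad(h\in\Gamma).
\]
By (\ref{square}) and Proposition 2.3 with $w=o$, there is $n\geq1$,
independent of the $x_\sigma$ and $y_\tau$, such that
\[
\sum_{|ho|\geq n}|\Delta(h)|\leq\frac12.
\]
Now shrink the four balls to radius less than $re^{-\epsilon n}/4$. An
element $h$ with $|ho|<n$ is $4e^{\epsilon n}$-Lipschitz, so
$(hx_\sigma,hy_\tau)$ lies in the open $r$-ball about
$h(s_{j,\sigma}^+,t_{j,\tau}^+)$. For these $h$, (\ref{const}) shows that
$\Delta(h)=1$ if $hP_j=P_j$ and $\Delta(h)=0$ otherwise. Therefore
\[
\Delta(1)=1,\qquad\sum_{h\in\Gamma}\Delta(h)\geq\frac12.
\]
Take $x_\sigma=f_\sigma o$, $y_\tau=g_\tau o$ and $c=\pi\circ\Psi(F)$. The
left-hand side of (\ref{cross}) is the first of these two numbers if
$E=\ell^p(\Gamma)$, and the second if $E=\mathbb{R}$. Proposition 3.1 gives
$\Theta(F)\neq0$. \qed

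\end{document}
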